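# A short proof that acylindrically hyperbolic groups have extreme boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that every countable acylindrically hyperbolic group has a minimal, extremely proximal action on a compact metrizable space, and that the action is topologically free if the group has no nontrivial finite normal subgroup. We give a short, elementary proof. The space is the orbit closure of one explicit point of the Hilbert cube $[0,1]^G$. The only geometry we quote is the textbook construction of the Gromov boundary.

## 1. Introduction

An action of a group $G$ on a compact Hausdorff space $Z$ is *extremely proximal* [Gl] if every proper closed subset can be moved into every nonempty open subset. If the action is also minimal, $Z$ is an *extreme boundary*. The action is *topologically free* if the points with trivial stabilizer are dense.

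Ozawa [Oz] proved that an infinite countable group with a topologically free extreme boundary is C\*-selfless. He raised the question of whether acylindrically hyperbolic groups have such boundaries. The obstacle is that the Gromov boundary of a non-proper hyperbolic space need not be compact. Yang answered the question [Y, Theorem 1.3]. We prove his theorem in the following form.

**Theorem.** *Let $G$ be a countable acylindrically hyperbolic group. Then $G$ has a minimal, extremely proximal action on an infinite compact metrizable space $Z$. The kernel $K$ of the action is finite, and $G/K$ acts topologically freely. In particular, if $G$ has no nontrivial finite normal subgroup, then $G$ acts topologically freely.*

Countability is tacit in Yang's statement and is used in his proof. It cannot be dropped; see Remark 1.

### Previous work

Yang's proof is the only one I know, and it is the one cited in later work such as [ABGM, F]. It has four stages.

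1. It replaces the hyperbolic space by a projection complex [BBF], using results of [DGO].
2. It passes to the horofunction compactification, which it compares with the Gromov boundary through the local minimum map of [MT].
3. It constructs special loxodromic elements whose fixed points have one-point fibres under this map, and lifts their north–south dynamics.
4. It deduces topological freeness from Myrberg limit points and [DGO]. An alternative due to Le Boudec, also recorded in [Y], uses monoliths and the free normal subgroups constructed in [DGO].

The dynamics on the non-compact Gromov boundary was understood earlier. North–south dynamics goes back to Gromov [Gr], and its use to obtain extreme proximality is standard (see [LS]). Abbott and Dahmani [AD] proved topological freeness on the Gromov boundary. The papers [GGKN, R, F] work directly with such non-compact actions.

### What is new

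The proof is new; the theorem is Yang's. The point is that no geometric compactification is needed, because extreme proximality passes from a non-compact space to *every* equivariant compactification (Lemma 1). We may therefore use the classical Urysohn–Tychonoff map into a cube. If $a$ is the attracting point of a loxodromic element and $\rho\le 1$ is a metric on the Gromov boundary, our space is

$$Z=\overline{G\cdot f}\subset[0,1]^G,\qquad f(g)=\rho(g^{-1}a,\,a).$$

Topological freeness follows because some finite subset of $Z$ has finite pointwise stabilizer (Lemma 2).

None of the four stages above is used, and neither is any structure theory of acylindrically hyperbolic groups. We prove even the two classical facts about isometries that we need (Lemma 3). Sections 2–4 contain the whole proof. Section 5 shows that the construction also works without acylindricity, and that the boundary can be taken to be a subshift of $\{0,1\}^G$.

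## 2. Two topological lemmas

A *$G$-space* is a topological space with an action of $G$ by homeomorphisms. We write $G_F$ for the pointwise stabilizer of a subset $F$.

Call a $G$-space $Y$, compact or not, **extreme** if any two nonempty open subsets of $Y$ have translates that together cover $Y$. This is the 2-filling condition of [JR, GGKN].

The equality $gU\cup V=Y$ is equivalent to $g(Y\setminus U)\subset V$. So $Y$ is extreme exactly when every proper closed subset can be moved into every nonempty open subset. Applying this to singletons shows that an extreme Hausdorff $G$-space is minimal. Thus an extreme compact Hausdorff $G$-space is the same thing as an extreme boundary.

**Lemma 1.** *Let $Y$ be an extreme $G$-space, $Z$ a compact Hausdorff $G$-space, and $\varphi\colon Y\to Z$ a continuous equivariant map with dense image. Then $Z$ is extreme.*

*Proof.* Let $U,V\subset Z$ be nonempty and open. Choose nonempty open sets $U',V'$ with $\overline{U'}\subset U$ and $\overline{V'}\subset V$. Their preimages under $\varphi$ are nonempty and open, so they have translates that cover $Y$. Hence $\varphi(Y)\subset gU'\cup hV'$ for some $g,h\in G$. Taking closures gives $Z=gU\cup hV$. ∎

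**Lemma 2.** *Let $Z$ be an infinite extreme Hausdorff $G$-space in which some finite subset has finite pointwise stabilizer. Then the kernel $K$ of the action is finite, and $G_U=K$ for every nonempty open set $U\subset Z$.*

*Proof.* Choose a finite set $F\subset Z$ for which the order of $G_F$ is least. Then $G_{F\cup\{z\}}=G_F$ for every $z\in Z$, so $K=G_F$ is finite. Since $F$ is a proper closed subset, $hF\subset U$ for some $h\in G$. Hence $K\subset G_U\subset G_{hF}=hKh^{-1}=K$. ∎

## 3. The Gromov boundary

Let $G$ act by isometries on a hyperbolic space $(X,d)$ with base point $o$. Put

$$|g|=d(o,go),\qquad (x|y)=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).$$

We use the following parts of the standard construction of the Gromov boundary $\partial X$. They do not require $X$ to be proper; see [V, §5] or [DSU, Chapter 3]. Isometries of $X$ extend to homeomorphisms of $X\cup\partial X$. The Gromov product extends to a symmetric function on pairs of points of $X\cup\partial X$, and there is $\delta\ge0$ such that:

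- **(H1)** $(p|r)\ge\min\{(p|q),(q|r)\}-\delta$ for all $p,q,r\in X\cup\partial X$.
- **(H2)** If $x_i\in X$ and $x_i\to\xi\in\partial X$, then $(x_i|\xi)\to\infty$, and $\limsup_i\,(x_i|y)\le(\xi|y)+\delta$ for every $y\in X$.
- **(H3)** $\partial X$ is metrizable, the sets $\{\eta:(\eta|\xi)>R\}$ form a neighbourhood base at $\xi\in\partial X$, and $(\eta|\xi)<\infty$ for $\eta\neq\xi$.

An element $t$ is *loxodromic* if $n\mapsto t^no$ is a quasi-isometric embedding of $\mathbb Z$. In that case $t^{n}o$ and $t^{-n}o$ converge to distinct points $t^+,t^-\in\partial X$, both fixed by $t$.

The action is *non-elementary* if there are two loxodromic elements $t,u$ with $\{t^+,t^-\}\cap\{u^+,u^-\}=\emptyset$. It is *acylindrical* if for every $r$ there are $L,N$ such that, whenever $d(x,y)>L$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $r$. A group is *acylindrically hyperbolic* if it has a non-elementary acylindrical action on a hyperbolic space [Os].

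**Lemma 3.**

(a) *Let $t$ be loxodromic, and let $U,V\subset\partial X$ be neighbourhoods of $t^-,t^+$ respectively. Then $t^nU\cup V=\partial X$ for all large $n$. In particular, $t^n\xi\to t^+$ for every $\xi\in\partial X\setminus\{t^-\}$.*

(b) *If $T\subset\partial X$ consists of three points, then $\sup_{g\in G_T}|g|<\infty$.*

*Proof.* Define the shadow

$$S(g)=\{\xi\in\partial X:(\xi|go)\ge |g|/2-\delta\}.$$

For $x\in X$, expanding the definition gives $(x|g^{-1}o)+(gx|go)=|g|$. Letting $x\to\xi\in\partial X$ and using (H2), we get $(\xi|g^{-1}o)+(g\xi|go)\ge|g|-2\delta$. So for all $g\in G$ and $\xi\in\partial X$,

$$\xi\in S(g^{-1})\quad\text{or}\quad g\xi\in S(g).\tag{$*$}$$

(a) By (H1), every $\xi\in S(t^n)$ satisfies

$$(\xi|t^+)\ge\min\{|t^n|/2-\delta,\ (t^no|t^+)\}-\delta.$$

The right side tends to infinity with $n$, so $S(t^n)\subset V$ for large $n$. Likewise $S(t^{-n})\subset U$ for large $n$. Now $(*)$ gives $t^n(\partial X\setminus U)\subset V$. For the last assertion take $U=\partial X\setminus\{\xi\}$.

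(b) Let $g\in G_T$. By $(*)$, $T\subset S(g^{-1})\cup S(g)$, so two distinct points $\xi,\eta\in T$ lie in the same shadow. By (H1), $(\xi|\eta)\ge|g|/2-2\delta$. The three Gromov products of distinct points of $T$ are finite, so this bounds $|g|$. ∎

## 4. Proof of the theorem

Let $G$ act non-elementarily and acylindrically on $X$. Choose loxodromic elements $t,u$ with disjoint pairs of fixed points, and put

$$a=t^+,\qquad b=t^-,\qquad Y=Ga\subset\partial X.$$

**Step 1. The orbit $Y$ is infinite and extreme.** By Lemma 3(a), both $u^na$ and $u^nb$ tend to $u^+$. So some power $s$ of $u$ satisfies $sa,sb\notin\{a,b\}$. By Lemma 3(a) again,

$$t^nsa\to a\qquad\text{and}\qquad t^nsb\to a.$$

The points $t^nsa\in Y$ all differ from $a$, so $Y$ is infinite.

Let $U,V$ be open subsets of $\partial X$ that meet $Y$. After translating each of them, we may assume that both contain $a$. Then $U$ contains some $t^msb$, so after translating $U$ once more we may assume instead that $b\in U$. Lemma 3(a) gives $t^nU\cup V=\partial X$ for large $n$. Intersecting with $Y$ shows that $Y$ is extreme.

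**Step 2. Compactification.** Fix a metric $\rho\le1$ inducing the topology of $\partial X$. Let $G$ act on the compact metrizable space $[0,1]^G$ by $(hz)(g)=z(h^{-1}g)$. Define

$$\varphi\colon Y\to[0,1]^G,\qquad \varphi(y)(g)=\rho(g^{-1}y,\,a).$$

This map is equivariant, and it is continuous because each coordinate is. It is injective because $\varphi(y)(g)=0$ exactly when $y=ga$, and every point of $Y$ has this form.

Hence $Z=\overline{\varphi(Y)}$ is an infinite compact metrizable $G$-space. By Lemma 1 it is extreme, that is, minimal and extremely proximal.

**Step 3. Topological freeness.** Choose a set $T\subset Y$ of three points. By Lemma 3(b), there is $r$ such that every element of $G_T$ moves $o$ by at most $r$. So every element of $G_{t^nT}=t^nG_Tt^{-n}$ moves $t^no$ by at most $r$. For large $n$, acylindricity shows that $F=T\cup t^nT$ has finite pointwise stabilizer. Since $\varphi$ is injective and equivariant, so does $\varphi(F)\subset Z$.

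By Lemma 2, the kernel $K$ of the action on $Z$ is finite, and the closed set $\operatorname{Fix}_Z(g)$ has empty interior for every $g\notin K$. As $G$ is countable, Baire's theorem shows that the points with stabilizer exactly $K$ are dense. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

**Remark 1 (uncountable groups).** Countability was used only for the metrizability of $[0,1]^G$ and for Baire's theorem. For an acylindrically hyperbolic group of any cardinality, the proof gives an infinite compact Hausdorff extreme boundary with finite kernel $K$, in which every $g\notin K$ has nowhere dense fixed set.

Metrizability cannot be required in general. Let $S$ be a simple group of cardinality greater than $2^{\aleph_0}$, such as the finitary alternating group of a large set. The group $S*S$ has no nontrivial finite normal subgroup, and it acts non-elementarily and acylindrically on its Bass–Serre tree. A compact metrizable space has at most $2^{\aleph_0}$ homeomorphisms. So both copies of $S$, and hence $S*S$, act trivially on every such space.

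**Remark 2 (non-acylindrical actions).** Steps 1 and 2 do not use acylindricity. So *every countable group with a non-elementary action on a hyperbolic space has an infinite metrizable extreme boundary $Z$.*

Moreover, *$Z$ is topologically free if no nontrivial element fixes a nonempty open subset of the limit set pointwise.* Indeed, the limit set is minimal [DSU, §7.4], so it equals $\overline Y$. Suppose that $g$ fixes a nonempty open set $O\subset Z$ pointwise. By injectivity of $\varphi$, it fixes the nonempty open set $\varphi^{-1}(O)\subset Y$ pointwise. By continuity it fixes a nonempty open subset of $\overline Y$ pointwise, so $g=1$. Baire's theorem finishes the argument.

Thus the countable "lim-free" groups of Rybak [R] have compact topologically free extreme boundaries.

**Remark 3 (subshifts).** *The space in the theorem can be taken to be a closed invariant subset of $\{0,1\}^G$, homeomorphic to the Cantor set.*

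Since $Y$ is countable, we can choose $c>0$ outside $\{\rho(y,a):y\in Y\}$ and so small that $B=\{y\in Y:\rho(y,a)<c\}$ is not all of $Y$. Then $B$ is nonempty, open and closed in $Y$. The formula

$$\psi(y)(g)=\mathbf 1_B(g^{-1}y)$$

defines a continuous equivariant map $\psi\colon Y\to\{0,1\}^G$. By Lemma 1, $Z'=\overline{\psi(Y)}$ is an extreme boundary. The group $K$ is also the kernel of the action on $Y$, so it acts trivially on $Z'$.

Let $g\notin K$, and let $O\subset Z'$ be nonempty and open. By Lemma 2 applied to $Y$, the element $g$ moves some point of $\psi^{-1}(O)$. So there is a nonempty open set $W\subset\psi^{-1}(O)$ with $gW\cap W=\emptyset$. Since $Y$ is extreme, $hB\subset W$ for some $h\in G$. For $y\in hB$ we have $\psi(y)(h)=1$ and $\psi(gy)(h)=0$, so $g$ moves the point $\psi(y)\in O$.

By Baire's theorem, the infinite group $G/K$ acts topologically freely on $Z'$. In particular $Z'$ is infinite. Being compact and minimal, it then has no isolated points, so it is a Cantor set.

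## References

[AD] C. Abbott and F. Dahmani, *Property $P_{naive}$ for acylindrically hyperbolic groups*, Math. Z. 291 (2019), 555–568.

[ABGM] T. Amrutam, A. Banerjee, D. L. Gulbrandsen and P. Mishra, *Boundary dynamics, cubical actions, and infinite girth*, arXiv:2608.31124.

[BBF] M. Bestvina, K. Bromberg and K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015), 1–64.

[DGO] F. Dahmani, V. Guirardel and D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

[DSU] T. Das, D. Simmons and M. Urbański, *Geometry and dynamics in Gromov hyperbolic metric spaces*, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

[F] F. I. Flores, *Extremely proximal actions and primitivity of group rings*, arXiv:2607.28316.

[GGKN] E. Gardella, S. Geffen, J. Kranz and P. Naryshkin, *Classifiability of crossed products by nonamenable groups*, J. Reine Angew. Math. 797 (2023), 285–312.

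[Gl] S. Glasner, *Topological dynamics and group theory*, Trans. Amer. Math. Soc. 187 (1974), 327–334.

[Gr] M. Gromov, *Hyperbolic groups*, in Essays in group theory, MSRI Publ. 8, Springer, 1987, 75–263.

[JR] P. Jolissaint and G. Robertson, *Simple purely infinite C\*-algebras and $n$-filling actions*, J. Funct. Anal. 175 (2000), 197–213.

[LS] M. Laca and J. Spielberg, *Purely infinite C\*-algebras from boundary actions of discrete groups*, J. Reine Angew. Math. 480 (1996), 125–139.

[MT] J. Maher and G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018), 187–239.

[Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016), 851–888.

[Oz] N. Ozawa, *Proximality and selflessness for group C\*-algebras*, arXiv:2508.07938.

[R] E. Rybak, *Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups*, arXiv:2605.14159.

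[V] J. Väisälä, *Gromov hyperbolic spaces*, Expo. Math. 23 (2005), 187–231.

[Y] W. Yang, *An extreme boundary of acylindrically hyperbolic groups*, arXiv:2511.16400.
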